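\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\Z{{\mathbb{Z}}}
\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\def\C{{\mathcal{C}}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Roots of characteristic polynomials by a dimension count]
{Roots of characteristic polynomials of line arrangements by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abe proved that the characteristic polynomial of an affine line arrangement
is nonnegative at the number of intersection points on any line, and that the
arrangement is free if this value is zero. We give a short proof over an
arbitrary field. One divisibility lemma bounds the dimension of a space of
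logarithmic derivations from both sides, and the value in question is the
difference of the two bounds. No multiarrangements, Chern classes or freeness
criteria are used.
\end{abstract}

\maketitle

\section{Main results}

We begin with the notation needed for the statements; the remaining
definitions are in \S2. Let $\K$ be any field and let $\C$ be an
\textbf{affine line arrangement}, that is, a finite set of lines in $\K^2$.
Write $\chi(\C,t)$ for its characteristic polynomial. For a line $H$, which
may or may not belong to $\C$, let $\C\cap H$ be the set of points where $H$
meets a line of $\C\setminus\{H\}$, and put $n_H:=|\C\cap H|$. Our purpose is
to give an elementary proof of the following theorem.

\begin{theorem}[Abe, \cite{A1}, Theorem 1.1]\label{main}
Write $\chi(\C,t)=(t-a)(t-a-b)$, where $a,b\in\mathbb{C}$ and
$|a|\le|a+b|$.
\begin{itemize}
\item[(1)] Every $H\in\C$ satisfies $\chi(\C,n_H)\ge0$, and
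$|a|<n_H<|a+b|$ is impossible.
\item[(2)] The same two assertions hold for every line $H\notin\C$.
\item[(3)] If $\chi(\C,n_H)=0$ for some line $H$, that is, if
$n_H\in\{a,a+b\}$, then $\C$ is free with exponents $(n_H,|\C|-n_H)$.
\end{itemize}
\end{theorem}

The argument also gives the sharper statement for free arrangements.

\begin{cor}[\cite{A1}, Corollary 1.2]\label{free}
Suppose in addition that $\C$ is free.
\begin{itemize}
\item[(1)] If $H\in\C$, then $n_H\le a$ or $n_H=a+b$.
\item[(2)] If $H\notin\C$, then $n_H=a$ or $n_H\ge a+b$.
\end{itemize}
\end{cor}

Theorem \ref{main} is an input to the division theorem \cite{A2}, and both
statements are used in current work on Terao's conjecture, for example in
\cite{AS}.

\begin{rem}
(1) The proof in \cite{A1} rests on Yoshinaga's criterion \cite{Y}, which in
turn comes from the Solomon--Terao formula or from Chern classes of vector
bundles (see \cite{Y3}). It also needs Ziegler's multirestriction, estimates
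for exponents of multiarrangements obtained from Saito's criterion, and
Terao's addition-deletion theorem. In characteristic zero, Theorem
\ref{main} (3) and Corollary \ref{free} were obtained earlier by Faenzi and
Vall\`es \cite{FV}, using vector bundles on the projective plane. The proof
of Theorem \ref{main} below needs only unique factorization of polynomials
and linear algebra.

(2) Our one lemma, Lemma \ref{key}, is classical, and we prove it in full.
Its first part is Terao's polynomial $B$ (\cite{T}; \cite{OT}, Proposition
4.41), put in the form of an exact sequence in \cite{A3}, Theorem 1.6, and
for sheaves in \cite{FV}, \S5. Its second part is a form of the Euler
restriction sequence (\cite{OT}, Proposition 4.45). The idea of comparing the
Hilbert function of the derivation module with that of a restriction is
Yoshinaga's \cite{Y}. The work closest to ours is that of Abe and Kawanoue
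\cite{AK}, who show that $\chi(\C,n_H)$ bounds the dimension of the cokernel
of the Euler restriction; they deduce this from Yoshinaga's criterion.

(3) The simplification comes from never computing the Hilbert polynomial of
the derivation module. A lower bound is enough, and it follows by applying
Lemma \ref{key} to the lines of $\C$ one at a time. The same lemma, applied
to $H$, gives an upper bound. Thus no restriction map has to be proved
surjective in advance, even locally or in large degrees.
\end{rem}

The question of a combinatorial proof is raised in \cite{A1}. The next
example shows that the axioms of incidence alone cannot give one.

\begin{example}
In the matroid of the cone of $\C$, a line $H\in\C$ lies in $n_H+1$ flats of
rank two, and the reduced characteristic polynomial is $\chi(\C,t)$. So
Theorem \ref{main} (1) can be formulated for any simple matroid of rank
three. Take the $16$ points and $20$ lines of the affine plane over
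$\mathbb{F}_4$. Adjoin a new element $H$ to exactly two parallel lines, and
join $H$ to each of the other $8$ points by a two-point line. In the
resulting matroid $H$ lies on $10$ lines, so $n_H=9$. The $18$ lines missing
$H$ have four points each, so the reduced characteristic polynomial is
$t^2-16t+54$. Its value at $9$ is $-9$.
\end{example}

In \S2 we prove the lemma and the lower bound. In \S3 we prove the upper
bound and deduce Theorem \ref{main} and Corollary \ref{free}.

\section{Preliminaries}

Our conventions follow \cite{OT} and \cite{A1}. The
\textbf{characteristic polynomial} of $\C$ is
\[
\chi(\C,t)=t^2-|\C|\,t+b_2(\C),\qquad b_2(\C):=\sum_p(m_p-1),
\]
where $p$ runs over the intersection points of $\C$ and $m_p$ is the number
of lines through $p$. Adding a line $H\notin\C$ raises the contribution of
each point of $\C\cap H$ by one. Hence
\begin{equation}\label{b2}
b_2(\C\cup\{H\})=b_2(\C)+|\C\cap H|.
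\end{equation}

Let $x,y$ be affine coordinates on $\K^2$ and put $S:=\K[x,y,z]$. For a line
$L$, let $\alpha_L\in S$ be the linear form obtained by homogenizing an
equation of $L$ with $z$. Define
\[
D_0(\C):=\{\theta=P\partial_x+Q\partial_y\mid P,Q\in S,\
\theta(\alpha_L)\in S\alpha_L\text{ for all }L\in\C\}.
\]
This is a graded $S$-module, where $\theta$ has degree $d$ if $P$ and $Q$ are
forms of degree $d$. It consists of the logarithmic derivations of the cone
of $\C$ that kill $z$, so it does not depend on the choice of affine
coordinates. The module of all logarithmic derivations of the cone is
$S\theta_E\oplus D_0(\C)$, where $\theta_E$ is the Euler derivation, as one
sees by subtracting $(\theta(z)/z)\theta_E$ from $\theta$. Accordingly, $\C$
is \textbf{free} with \textbf{exponents} $(d_1,d_2)$ when $D_0(\C)$ has a
homogeneous $S$-basis of degrees $d_1,d_2$.

Put $T:=S/yS=\K[x,z]$, and write $\overline{P}$ for the image of $P\in S$ in
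$T$. For a graded module $M$, let $M_d$ be its part of degree $d$, and define
$M(-e)$ by $M(-e)_d:=M_{d-e}$. Dimensions are taken over $\K$, and an
\textbf{embedding} $\hookrightarrow$ is an injective $S$-linear map
preserving degrees.

\begin{lemma}\label{key}
Let $\A'$ be an arrangement of $k$ lines not containing $H=\{y=0\}$. Put
$\A:=\A'\cup\{H\}$ and $h:=|\A'\cap H|$. Then
$D_0(\A')\supset D_0(\A)\supset yD_0(\A')$, and there are embeddings
\begin{itemize}
\item[(1)] $D_0(\A')/D_0(\A)\hookrightarrow T(-(k-h))$,
\item[(2)] $D_0(\A)/yD_0(\A')\hookrightarrow T(-h)$.
\end{itemize}
\end{lemma}

\begin{proof}
The inclusions are immediate from the definition. Let
$(c_1,0),\dots,(c_h,0)$ be the points of $\A'\cap H$, and put $u_i:=x-c_iz$.
Suppose that $m_i\ge1$ lines of $\A'$ pass through $(c_i,0)$ and that $m_0$
lines of $\A'$ are parallel to $H$. Then $m_0+m_1+\dots+m_h=k$, so the forms
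\[
B:=z^{m_0}\prod_{i=1}^h u_i^{m_i-1},\qquad F:=\prod_{i=1}^h u_i
\]
have degrees $k-h$ and $h$. Note that $z,u_1,\dots,u_h$ are pairwise coprime
in $T$.

(1) Let $\theta=P\partial_x+Q\partial_y\in D_0(\A')$. A line of $\A'$
through $(c_i,0)$ is defined by a form $\alpha=u_i-\lambda y$ with
$\lambda\in\K$. This form divides $\theta(\alpha)=P-\lambda Q$, and hence it
divides
\[
\alpha Q-y\,\theta(\alpha)=u_iQ-yP.
\]
The right side does not involve $\lambda$, so it is divisible by the product
of all $m_i$ such forms. Setting $y=0$ gives
$u_i^{m_i}\mid u_i\overline{Q}$. A line of $\A'$ parallel to $H$ is defined
by a form $\alpha=y-\lambda z$ with $\lambda\ne0$, which divides
$\theta(\alpha)=Q$. The product of these $m_0$ forms therefore divides $Q$,
and $z^{m_0}\mid\overline{Q}$. Altogether $B\mid\overline{Q}$. The map
$\theta\mapsto\overline{Q}/B$ kills $\theta$ exactly when $y$ divides
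$Q=\theta(y)$, so its kernel is $D_0(\A)$.

(2) Let $\theta=P\partial_x+Q\partial_y\in D_0(\A)$, so that
$\overline{Q}=0$. For each $i$, some form $u_i-\lambda y$ divides
$P-\lambda Q$, and setting $y=0$ gives $u_i\mid\overline{P}$. Thus
$F\mid\overline{P}$. The map $\theta\mapsto\overline{P}/F$ kills $\theta$
exactly when $\theta=y\theta'$ for a polynomial derivation $\theta'$. In that
case $\theta'\in D_0(\A')$, because $y$ is coprime to $\alpha_L$ for every
$L\in\A'$. So the kernel is $yD_0(\A')$.
\end{proof}

Since $S/yS=T$ and $\dim T_j=j+1$ for $j\ge0$, we have
\begin{equation}\label{S}
\dim S_d-\dim S_{d-e}=\sum_{i=0}^{e-1}(d+1-i)\qquad(0\le e\le d).
\end{equation}

\begin{prop}\label{lower}
If $|\C|=n$ and $d\ge n$, then
\[
\dim D_0(\C)_d\ \ge\ \dim S_d+\dim S_{d-n}-b_2(\C).
\]
\end{prop}

\begin{proof}
Start with the empty arrangement, for which $\dim D_0(\emptyset)_d=2\dim S_d$,
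and add the lines of $\C$ one by one. Suppose that $i$ lines are present and
that the next line meets them in $h_i$ points. Apply Lemma \ref{key} (1) in
coordinates in which the new line is $\{y=0\}$. It shows that the dimension
in degree $d$ drops by at most
\[
\dim T_{d-i+h_i}=(d+1-i)+h_i.
\]
By \eqref{S} and \eqref{b2}, the sum of these numbers over $0\le i\le n-1$ is
$\dim S_d-\dim S_{d-n}+b_2(\C)$.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{free}}

Fix any line $H$ and choose coordinates with $H=\{y=0\}$. Put $n:=|\C|$,
$h:=n_H$ and $D:=D_0(\C)$, and note that $0\le h\le n$. Define
\[
(E,e,f):=
\begin{cases}
\bigl(\,yD_0(\C\setminus\{H\}),\ h,\ n-h\,\bigr)&\text{if }H\in\C,\\[2pt]
\bigl(\,D_0(\C\cup\{H\}),\ n-h,\ h\,\bigr)&\text{if }H\notin\C.
\end{cases}
\]
In both cases Lemma \ref{key} gives $D\supset E\supset yD$ and
\begin{equation}\label{filt}
D/E\hookrightarrow T(-e),\qquad E/yD\hookrightarrow T(-f).
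\end{equation}
Indeed, for $H\notin\C$ this is the lemma with $\A'=\C$. For $H\in\C$ take
$\A=\C$, so that $k=n-1$. The first embedding is then part (2) of the lemma.
The second is part (1), because multiplication by $y$ identifies
$(D_0(\A')/D)(-1)$ with $E/yD$.

\begin{proof}[Proof of Theorem \ref{main}]
(1) and (2). By \eqref{filt}, for every $j\ge0$ we have
\begin{equation}\label{step}
\dim D_j-\dim D_{j-1}=\dim(D/E)_j+\dim(E/yD)_j\le\dim T_{j-e}+\dim T_{j-f}.
\end{equation}
Summing over $0\le j\le d$ gives
\begin{equation}\label{upper}
\dim D_d\le\dim S_{d-e}+\dim S_{d-f}.
\end{equation}
Now let $d\ge n=e+f$. By \eqref{S}, the differences $\dim S_d-\dim S_{d-e}$
and $\dim S_{d-f}-\dim S_{d-n}$ are sums of $e$ terms, and each term of the
first exceeds the corresponding term of the second by $f$. So the right side
of \eqref{upper} equals $\dim S_d+\dim S_{d-n}-ef$. Together with Proposition
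\ref{lower}, this gives
\begin{equation}\label{both}
-b_2(\C)\ \le\ \dim D_d-\dim S_d-\dim S_{d-n}\ \le\ -ef\qquad(d\ge n).
\end{equation}
Therefore
\[
\chi(\C,h)=b_2(\C)-h(n-h)=b_2(\C)-ef\ge0.
\]
If the roots $a$ and $a+b$ are not real, they are conjugate and
$|a|=|a+b|$. If they are real, they are nonnegative, since their sum $n$ and
product $b_2(\C)$ are nonnegative, and $\chi(\C,t)<0$ strictly between them.
In neither case can $|a|<h<|a+b|$ hold.

(3) Suppose that $\chi(\C,h)=0$. Then the two bounds in \eqref{both} agree,
so \eqref{upper} is an equality for all $d\ge n$. This forces equality in
\eqref{step} for every $j$. Hence both embeddings in \eqref{filt} are
isomorphisms, and \eqref{upper} is an equality for every $d$.

Choose $\theta_1\in D_e$ and $\theta_2\in E_f$ that map to $1$ under the
first and the second isomorphism, respectively. Then
$D=S\theta_1+S\theta_2+yD$, and induction on the degree gives
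$D=S\theta_1+S\theta_2$. The resulting surjection
$S(-e)\oplus S(-f)\to D$ is bijective, because its source and target have the
same dimension in each degree. So $\C$ is free with exponents $h$ and $n-h$.
\end{proof}

For the corollary, and only there, we use Terao's factorization theorem
(\cite{T1}; \cite{OT}, Theorem 4.137): if $\C$ is free with exponents
$(d_1,d_2)$, then $\chi(\C,t)=(t-d_1)(t-d_2)$.

\begin{proof}[Proof of Corollary \ref{free}]
By the factorization theorem, $D$ has a basis $\theta_1,\theta_2$ of degrees
$a\le a+b$, and $e+f=n=2a+b$. We claim that $e\le a$ or $e=a+b$.

Suppose that $e>a$. Then $T(-e)_a=0$, so $\theta_1\in E$ by \eqref{filt}.
Since $\theta_1\notin yD$, we get $T(-f)_a\ne0$. Thus $f\le a$, that is,
$e\ge a+b$. If $e>a+b$, then likewise $\theta_2\in E$, so $E=D$. The free
$T$-module $D/yD$ of rank two would then embed in $T(-f)$, which is
impossible. This proves the claim.

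Substituting $e=n_H$ for $H\in\C$ gives (1), and substituting $e=2a+b-n_H$
for $H\notin\C$ gives (2).
\end{proof}

\end{document}
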